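# Self-addressed probes: a short proof that frequency statistics can be computed exactly in almost mixing time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Su and Vu proved that a CONGEST network with mixing time $\tau$ can compute any statistic $\sum_i g(f_i)$ of the frequencies of its input values exactly in $\tau\cdot 2^{O(\sqrt{\log n})}$ rounds. Their proof runs a sorting network on top of the expander routing theorem of Ghaffari and Li. We give a short proof from first principles, with no sorting and no appeal to a routing theorem. The only outside tools are a BFS tree, polynomial hashing and the Chernoff bound.

## 1. The theorem

Let $G$ be a connected network with $n\ge2$ nodes, $m$ edges and diameter $D$. In the CONGEST model, nodes have distinct identifiers, and in each round a node may send $O(\log n)$ bits to each neighbour. Each node holds a value in $\{1,\dots,N\}$ or nothing, where $N=n^{O(1)}$. Let $f_i$ be the number of nodes holding $i$.

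Let $P$ be the transition matrix of the lazy random walk, which stays put with probability $1/2$ and otherwise moves to a uniformly random neighbour. Its stationary distribution is $\pi(v)=\deg(v)/2m$. The *mixing time* is the least $\tau$ such that

$$|P^\tau(u,v)-\pi(v)|\le \pi(v)/n\qquad\text{for all }u,v. \tag{1}$$

All entries of $P^\tau$ are positive, so $D\le\tau$.

**Theorem** (Su and Vu [1, Theorem 1.1]). *For every fixed computable function $g$, the sum $\sum_{i=1}^N g(f_i)$ can be computed exactly in the CONGEST model in $\tau\cdot2^{O(\sqrt{\log n})}$ rounds with high probability.*

As in [1], the last step adds values of $g$ along a tree, and partial sums are taken to fit in a message (see Remark 3). Our algorithm does not need to know $\tau$, and its answer is always correct.

### Previous proofs

Su and Vu sort the values twice with the AKS sorting network [2]. They read off each frequency from the first and last position of the value. This reduction is short because every layer of comparators is executed by the routing theorem of Ghaffari and Li [3], which improves that of Ghaffari, Kuhn and Su [4].

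The difficulty lies in that routing theorem. Its proof embeds a random graph in $G$, partitions it recursively at random, and embeds a new random graph in every part. It composes these embeddings using a random-delay scheduling theorem. A separate argument then routes messages down the hierarchy, with a special case at the bottom.

One can replace the sorting by the PRAM simulation of [3], or by aggregation on an emulated butterfly [5], but both need the same routing theorem. The deterministic routing and sorting algorithms of [6] have the larger overhead $2^{O(\sqrt{\log n\log\log n})}$. The bound of [3] is still the best one listed in the recent account [7]. I know of no earlier proof of the theorem that does not go through it.

### What is new

The bound is not new; the proof is. We send all copies of a value to one hashed address, merging copies that meet. Along with the data, every node sends out many *probes addressed to itself*. All packets first take a random walk, and then correct their position one digit at a time.

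The route of a probe that has corrected $j$ digits leads from its sender to a random place that shares $j$ digits with the sender. Such routes are exactly what the sender needs to correct the next digit of the packets it holds. So in each phase three quarters of the probes retire, and all other packets travel along their routes.

Building the routes and gathering the data thus become the same operation, and one induction (Lemma 4) analyses both. Sorting, embedded random graphs, random partitions, the scheduling theorem, the separate routing analysis and the bottom case all disappear.

Several ideas are borrowed, though none is used as a black box.

- From [3] come the use of $\sqrt{\log n}$ levels, the joining of two paths per level at a constant-factor loss, and the exposure of an endpoint's part before the endpoint itself.
- Ports and parallel random walks are as in [4].
- Random intermediate destinations are from [8], digit correction is as in [9], and stitching of single-use walks is as in [10].
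- Hashing with merging is as in [11, 5]. The moment calculation in Lemma 3 is standard (compare [12]).

We use the **Chernoff bound** in the following form. Let $X$ be a sum of independent indicators and let $0<\delta\le1$.

- If $\mathbb EX\le\nu$, then $\Pr[X\ge(1+\delta)\nu]\le e^{-\delta^2\nu/3}$.
- If $\mathbb EX\ge\nu$, then $\Pr[X\le(1-\delta)\nu]\le e^{-\delta^2\nu/2}$.

## 2. The algorithm

Put

$$M=2m,\qquad L=\big\lceil\sqrt{\log_2M}\,\big\rceil,\qquad b=2^L,\qquad K_j=16b^4/4^j\quad(0\le j\le L).$$

Then $n\le M\le b^L$, $K_j\ge16b^2$ and $b=2^{\Theta(\sqrt{\log n})}$. For now, assume the nodes know an integer $t$ with $\tau\le t\le n$. We remove this assumption at the end of Section 3.

**Ports and blocks.** Elect a leader, build a BFS tree and count the nodes and edges. Give each node $v$ exactly $\deg(v)$ *ports*, and number all ports $0,\dots,M-1$ using subtree sums. These standard operations take $O(D)$ rounds [13].

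A *level-$j$ block* is a nonempty residue class of ports modulo $b^j$. Level $0$ has one block, and the level-$L$ blocks are single ports. The *children* of a level-$j$ block $B$ are the level-$(j+1)$ blocks inside it. A child $C$ consists of every $b$-th element of $B$, so

$$|C|\ge\max\{1,\lfloor|B|/b\rfloor\}\ge|B|/(2b). \tag{2}$$

**Hashing.** The leader picks a prime $p$ with $\max(N,M)<p\le2\max(N,M)$, and a uniformly random polynomial $q$ of degree less than $b$ over $\mathbb F_p$. It broadcasts them in $O(D+b)$ rounds. Let $h(i)=q(i)\bmod M$, reading $q(i)$ in $\{0,\dots,p-1\}$. By interpolation, any $b$ of $h(1),\dots,h(N)$ are independent. Each equals a given port with probability at most $\lceil p/M\rceil/p\le2/M$.

**Packets.** A node holding $i$ creates a *data packet* with name $i$, count $1$ and address $h(i)$. Each port $y$ creates $K_0$ *probes* with names $(y,1),\dots,(y,K_0)$, all with address $y$. The *trail* of a probe is the route it has travelled so far, from $y$ to its current position.

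**Scatter.** Every packet takes an independent lazy random walk of $3t$ steps. It then moves to a uniformly random port of the node it has reached. Each step is given $2K_0$ rounds. The run *fails* if, in some step, more than $2K_0$ packets want to cross an edge in the same direction.

**Phases $j=0,\dots,L-1$.**

1. *Merge.* Each port merges the data packets it holds that have the same name, adding their counts.
2. *Retire.* Each probe $(y,s)$ with $K_{j+1}<s\le K_j$ retires. It reports its position to $y$, backwards along its trail.
3. *Move.* For each child $C$ of its level-$j$ block, each port $y$ forms two lists, sorted by name:
   - the *demand*: the unretired packets now at $y$ whose address is in $C$;
   - the *supply*: the probes $(y,s)$ that have just retired and whose position is in $C$.

   If the demand is longer than the supply, the run *fails*. Otherwise $y$ sends the $k$-th packet of the demand along the trail of the $k$-th probe of the supply, for each $k$. Retired probes take no part in later phases.

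**Output.** Suppose the run does not fail. After phase $j$, every remaining packet is in the level-$(j+1)$ block of its address. So at the end all data packets named $i$ are at port $h(i)$, and their counts add up to $f_i$. Thus every pair $(i,f_i)$ with $f_i>0$ is held by exactly one node. One summation on the BFS tree, in $O(D)$ rounds, gives

$$\sum_{i=1}^Ng(f_i)=N\,g(0)+\sum_{i:\,f_i>0}\big(g(f_i)-g(0)\big).$$

## 3. Analysis

It remains to bound the time and the probability of failure. Call a probability *negligible* if it is at most $n^{O(1)}e^{-\Omega(b)}$. This is $n^{-\omega(1)}$, because $b/\log n\to\infty$.

**Lemma 1 (time).** *The scatter and the phases take $O(b^5t)$ rounds.*

*Proof.* The scatter takes $R=6K_0t$ rounds. We claim that in $2^jR$ rounds one can send a message along every trail of a probe entering phase $j$, either all forwards or all backwards. Call this a *pass*.

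For $j=0$, each node remembers in which rounds and over which edges each probe came and went. The nodes replay this timetable, forwards or backwards.

The trail of a probe entering phase $j+1$ consists of two trails from the start of phase $j$: its own, followed by that of a retired probe. No old trail is used twice, and the port at the junction remembers the pairing. So two passes over the old trails make one pass over the new ones. This proves the claim.

Phase $j$ consists of one backward and one forward pass. The total time is $R+2\sum_{j<L}2^jR<2bR=O(b^5t)$. ∎

**Lemma 2 (scatter).** *The scatter fails with negligible probability. Moreover, if all walks are run to their end, each assignment of packets to ports has at most $O(1)$ times its probability under independent uniform choices.*

*Proof.* Node $v$ starts with at most $2K_0\deg(v)$ packets. The degree vector is stationary, so the expected number of packets at $v$ is at most $2K_0\deg(v)$ at every step. A packet at $v$ takes a given edge with probability $1/(2\deg v)$. Hence the load of a directed edge in a given step is a sum of independent indicators with mean at most $K_0$. It exceeds $2K_0$ with probability at most $e^{-K_0/3}$. A union bound over the $M$ directed edges and the $3t\le3n$ steps proves the first statement.

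Let $\Pi$ be the matrix whose rows all equal $\pi$. Since $P\Pi=\Pi P=\Pi^2=\Pi$, inequality (1) gives, entrywise,

$$P^{3\tau}-\Pi=(P^\tau-\Pi)^3\le(\Pi/n)^3=\Pi/n^3 .$$

Multiplying by $P^{3(t-\tau)}$ gives $P^{3t}\le(1+n^{-3})\Pi$. So a packet ends at a given port with probability at most $(1+n^{-3})/M$. The packets are independent, and there are at most $K_0M+n=O(n^3)$ of them. The second statement follows because $(1+n^{-3})^{O(n^3)}=O(1)$. ∎

Call $h$ *good* if every block $B$ of level less than $L$ satisfies

$$W_B:=\sum_{i:\,h(i)\in B}\min\{1,\,f_i/|B|\}\le4b .$$

**Lemma 3 (hashing).** *The probability that $h$ is not good is negligible.*

*Proof.* Fix $B$ and write $W=W_B=\sum_iX_i$, where $X_i=\mathbf 1[h(i)\in B]\min\{1,f_i/|B|\}$. Then

$$\mathbb EW\le\sum_i\frac{2|B|}{M}\cdot\frac{f_i}{|B|}\le\frac{2n}{M}\le2 .$$

Let $Y$ be a product of $r<b$ of the $X_i$, with repetitions allowed. At most $r$ terms of $W$ occur in $Y$, and each is at most $1$. Every other term is independent of $Y$. So $\mathbb E[YW]\le(r+2)\,\mathbb EY\le2b\,\mathbb EY$.

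Summing over the products $Y$ in the expansion of $W^r$ gives $\mathbb E[W^{r+1}]\le2b\,\mathbb E[W^r]$. Hence $\mathbb E[W^b]\le(2b)^b$, and Markov's inequality gives $\Pr[W>4b]\le2^{-b}$. There are at most $LM$ blocks to consider. ∎

**Lemma 4 (supply meets demand).** *Fix a good $h$. If the packets enter phase $0$ at independent uniform ports, then the probability that some phase fails is negligible.*

*Proof.* We expose the positions gradually. The *record* of phase $j$ consists of:

- for each packet that does not retire in the phase, its position at the start of the phase;
- for each probe that does retire, only the level-$(j+1)$ block containing its position.

The record determines the merges and all the lists. Hence it determines whether the phase fails and which packet takes which trail.

> **Invariant.** Given the records of phases $0,\dots,j-1$, none of which fails, the packets entering phase $j$ have independent positions, each uniform in the level-$j$ block of its address.

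For $j=0$ this is the hypothesis. Assume it for $j$, and condition also on a record of phase $j$ that does not fail. This record constrains each packet separately. So the retiring probes still have independent positions, each uniform in its recorded block. Every remaining packet moves to the position of a different retiring probe, whose recorded block is the level-$(j+1)$ block of the packet's address. This proves the invariant for $j+1$.

Now condition only on the records before phase $j$, as in the invariant. Fix a port $y$, its level-$j$ block $B$, and a child $C$ of $B$. By (2),

$$\mu:=K_{j+1}\,|C|/|B|\ge 8b .$$

*Supply.* Port $y$ has $3K_{j+1}$ retiring probes. Their positions are independent and uniform in $B$. So the length of the supply is binomial with mean $3\mu$.

*Demand.* There are $K_{j+1}|C|$ unretired probes with address in $C$, and each is at $y$ with probability $1/|B|$. After merging, a value $i$ with $h(i)\in C$ contributes one packet if any of its at most $f_i$ packets is at $y$, and none otherwise. It therefore contributes with probability at most $\min\{1,f_i/|B|\}$. All these contributions depend on disjoint sets of packets. So the length of the demand is a sum of independent indicators, with mean at most

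$$\mu+W_B\le\mu+4b\le 3\mu/2 .$$

Apply the Chernoff bound with $\delta=1/3$ to both lengths. Except with probability $e^{-\mu/6}+e^{-\mu/18}=e^{-\Omega(b)}$, the supply is longer than $2\mu$ and the demand is shorter than $2\mu$. A union bound over the at most $LMb$ triples $(j,y,C)$ finishes the proof. ∎

**Proof of the theorem.** The walks are independent of $h$, and the phases are determined by $h$ and the positions after the scatter. By Lemma 2, the bound of Lemma 4 therefore holds for the actual positions, up to a constant factor. Adding the probabilities that the scatter fails and that $h$ is not good, a run with $\tau\le t\le n$ fails with negligible probability.

Since $\tau$ is unknown, try $t=1,2,4,\dots$. A node that sees a failure raises a flag and drops the excess packets. After each run the flags are collected on the BFS tree in $O(D)$ rounds. Stop at the first run that does not fail; its output is correct whatever $t$ is. If $t$ exceeds $n$, send all values to the leader instead, in $O(n)=O(t)$ rounds.

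Except with negligible probability, this stops no later than the first $t\ge\tau$, which satisfies $t<2\tau$. There are $O(\log n)$ runs. By Lemma 1 and $D\le\tau$, the total number of rounds is

$$O\big(b^5\tau+(D+b)\log n\big)=\tau\cdot2^{O(\sqrt{\log n})}. \qquad ∎$$

## 4. Remarks

1. **Most frequent values.** Each pair $(i,f_i)$ with $f_i>0$ ends at exactly one node. A standard pipelined upcast [13] then finds the $k$ most frequent values in $O(D+k)$ further rounds. This recovers the top-$k$ result of [1].

2. **Routing follows too.** Suppose each port is the source of at most one message and the address of at most one message. Use the messages as data packets, with no hashing or merging. In Lemma 4 they add at most $|C|/|B|\le1$ to the mean demand, and the rest of the proof is unchanged. So the argument also proves the Ghaffari–Li bound for permutation routing between ports.

3. **The size of $g$.** Only the final summation involves $g$. If partial sums occupy $w$ messages, it takes $O(wD)$ rounds, so any $w=2^{O(\sqrt{\log n})}$ is allowed. Some such convention, implicit in [1], is necessary. With $g(0)=0$ and $g(f)=2^f$ otherwise, the answer can encode any subset of $\{1,\dots,\lfloor\sqrt n\rfloor\}$. A node of a bounded-degree expander cannot receive that many bits in $n^{o(1)}$ rounds.
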